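\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}
\title[Coproduct coefficients and integrable tilings]{Equivariant $K$-theoretic coproduct coefficients and integrable tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corol}{Corollary}
\newcommand\Z{\mathbb{Z}}
\newcommand\uu{\mathbf{u}}
\newcommand\HH{\mathcal{H}}
\newcommand\LL{\mathbf{L}}
\newcommand\Ls{\mathbf{L}^{\!\star}}
\newcommand\DD{\mathbf{D}}
\newcommand\RR{\mathbf{R}}
\newcommand\T{\mathbf{T}}
\newcommand\ket[1]{\left|#1\right\rangle}
\newcommand\bra[1]{\left\langle#1\right|}
\begin{document}
\begin{abstract}
We give a puzzle rule for the coproduct of back stable double Grothendieck
polynomials, for arbitrary permutations. It contains the coproduct of double
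Schur functions and of their $K$-theoretic analogues. The rule is manifestly
positive, and each root occurs at most once in the weight of a puzzle. This
gives a combinatorial proof of the positivity conjectured by Lam, Lee and
Shimozono and proved geometrically by Anderson, in a refined form previously
known for all permutations only in cohomology. The proof uses the Yang--Baxter
equation and fusion.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}
Littlewood--Richardson coefficients govern both the product and the coproduct
of Schur functions. Zinn-Justin \cite{ZJ} derived both formulae from the
integrability of the tiling model behind the puzzles of \cite{KTW,KT}. His
product formula survives the introduction of inhomogeneities, that is, of a
torus action, and has since been extended to $K$-theory and to other flag
varieties \cite{WZJ,KZJ1,KZJ3,FGX}. The equivariant coproduct has different
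structure constants \cite{Mol}, and it is pointed out in \cite[section~6]{ZJ}
that no description of them by puzzles was known. We give one here, in
equivariant $K$-theory and for the whole infinite flag variety.

The setting is that of Lam, Lee and Shimozono \cite{LLS1,LLS2}. To a
permutation $w$ of $\Z$ is attached a back stable double Grothendieck
polynomial $G_w$. It is a symmetric function of an alphabet $X$, and also
depends on variables $x_i,y_i$ ($i\in\Z$) and on a parameter $\beta$;
cohomology is the case $\beta=0$. The coproduct coefficients are defined by
\begin{equation}\label{defd}
G_w(X+X')=\sum_{\lambda,v}d^w_{\lambda,v}\,G_\lambda(X)\,G_v(X'),
\end{equation}
where $\lambda$ runs over Young diagrams and $v$ over permutations. For $v=1$
they are the double $K$-Stanley (or double Edelman--Greene) coefficients. For
Grassmannian $w$ and $\beta=0$ they are those of \cite{Mol}.

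Write $x\ominus y=(x-y)/(1+\beta y)$, and order the integers by
\[
1\prec2\prec3\prec\cdots\prec-2\prec-1\prec0 .
\]
We call {\em roots}\/ the expressions $y_i\ominus y_j$ with $i\prec j$. The
$d^w_{\lambda,v}$ are polynomials in $\beta$ and the roots with non-negative
coefficients. This was proved for $\beta=0$ in \cite{LLS1}, conjectured in
$K$-theory in \cite[Conjecture~8.23]{LLS2}, and proved by Anderson
\cite[Theorem~B]{And2}; both proofs are geometric. For $\beta=0$, $v=1$ there
is a refinement, also due to Anderson (\cite{And1}, as formulated in
\cite{CY}): in each monomial a root need occur at most twice if $j\le0<i$, and
at most once otherwise. Positive formulae were available in three situations.
Knutson and Lederer \cite{KL} treat Grassmannians in $K$-theory, with the torus
reduced to a circle. Gregory, Hamaker and Yu \cite{GHY} treat vexillary
permutations. Chou and Yu \cite{CY} treat all permutations in cohomology, using
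chains in the Bruhat order, and recover Anderson's refinement.

Our main result (theorems \ref{mainthm} and \ref{posthm}) has none of these
restrictions. For all $w$, $v$ and $\lambda$, the coefficient
$d^w_{\lambda,v}$ is the partition function of a tiling model with local,
manifestly positive weights, in which every root is attached to at most one
cell. To our knowledge this is the first positive formula for these
coefficients in $K$-theory, and the first proof there of the bound on
multiplicities. For the coproduct of the $G_\lambda$, finitely many tiles
suffice, and the boundary of a puzzle consists of three Young diagrams.

We start from the bumpless pipe dreams of \cite{LLS1,Wei}, whose integrability
is known \cite{BS}. From \cite{CY} we borrow the reduction to a half-plane, and
the idea, going back to \cite{GHY}, of cutting it along the diagonal. Below the
diagonal the weights have the wrong sign. To remove them we add auxiliary rows
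which act trivially, and pull the original rows through them by the
Yang--Baxter equation. Along the way each row fuses with the column that has
the same spectral parameter, and the fused lines turn out to have positive
weights. Such a degeneration of an $R$-matrix is also the origin of the
triangular puzzle pieces in \cite{KZJ1,KZJ3}.

Section \ref{model} describes the tiles and the puzzles. Section
\ref{functions} defines the $G_w$ and expresses them by transfer matrices; it
ends with the fusion theorem, which is proved in section \ref{ybe}. Section
\ref{coproduct} derives the coproduct formula and its consequences.

\section{The tiling model}\label{model}
We write $x\oplus y=x+y+\beta xy$ and $\ominus y=0\ominus y$. The group of
finitely supported permutations of $\Z$ is $S_\Z$, and $S_I$ is the subgroup
supported on an interval $I$.

\subsection{Colours}\label{colours}
An edge is either empty, which we denote by $\circ$, or carries a line with a
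{\em colour}\/ in $\Z\cup\{-\infty\}$. On words of two colours define
\[
\uu(a,b)=\begin{cases}(b,a)&a<b,\\ 0&a=b,\\ \beta\,(a,b)&a>b,\end{cases}
\]
and let $\uu_i$ be $\uu$ acting on positions $i,i+1$ of a longer word. The
$\uu_i$ satisfy the braid relations and $\uu_i^2=\beta\uu_i$. They thus define
an action of the $0$-Hecke algebra $\HH$, which has a basis $\uu_w$ with
$\uu_v\uu_w=\beta^{\ell(v)+\ell(w)-\ell(v*w)}\uu_{v*w}$, where $*$ is the
Demazure product. We identify a permutation $w$ with the word
$\ket w=(w^{-1}(j))_j$. Then $\uu_w\ket1=\ket w$, so these words span the
regular representation. Two facts about words with distinct letters follow at
once from the definition.
\begin{itemize}
\item[(A)] The operator $\uu_i$ leaves the two colours on which it acts in
decreasing order, and never removes an inversion.
\item[(B)] Replace an interval of colours by a single colour, and send to zero
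the words in which the colours of this interval are not in increasing order.
This map commutes with $\HH$.
\end{itemize}

\subsection{Tiles}\label{tiles}
Lines travel downwards and to the left. A square cell is described by an
operator taking the pair (top edge, right edge) to the pair (left edge, bottom
edge). Its nonzero matrix elements are the allowed tiles and their weights.
The basic cell $\LL(z)$ is
\begin{align*}
(\circ,\circ)&\mapsto z\,(\circ,\circ),&
(a,\circ)&\mapsto(1+\beta z)(a,\circ)+(\circ,a),\\
(a,b)&\mapsto\uu(a,b),&
(\circ,a)&\mapsto(a,\circ)+(\circ,a).
\end{align*}
These are the tiles of $K$-theoretic bumpless pipe dreams \cite{Wei}.

We also need {\em fused}\/ vertical edges. Such an edge is never empty: its
states are $[a]$ (one line) and $[b,a]$ with $b>a$ (two lines). The cell $\DD$
has no left edge, and merges its top and right edges into a fused bottom edge:
\[
(\circ,\circ)\mapsto0,\qquad
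(a,\circ)\mapsto[a],\qquad
(\circ,a)\mapsto[a],\qquad
(a,b)\mapsto[\uu(a,b)].
\]
Finally, the cell $\Ls(z)$ has fused top and bottom edges, and is given by
\begin{align*}
([a],\circ)&\mapsto(\circ,[a]),\qquad\qquad([b,a],\circ)\mapsto(b,[a]),\\
([a],c)&\mapsto\begin{cases}
(a,[c])+z\,(c,[a])+(1+\beta z)(\circ,[c,a])&c>a,\\
(a,[a])&c=a,\\
(1+\beta z)(a,[c])+\beta(1+\beta z)(\circ,[a,c])&c<a,\end{cases}\\
([b,a],c)&\mapsto\begin{cases}
(b,[c,a])+z\,(c,[b,a])&c>b,\\
(b,[b,a])&c=b,\\
(1+\beta z)(b,[c,a])&a<c<b,\\
0&c=a,\\
\beta(1+\beta z)(b,[a,c])&c<a.\end{cases}
\end{align*}
Every tile has one of the weights
\begin{equation}\label{weights}
1,\qquad\beta,\qquad z,\qquad1+\beta z,\qquad\beta(1+\beta z).
\end{equation}

\subsection{Puzzles}\label{puzzles}
Fix $N\ge1$, let $I=[1-N,N]$, and introduce auxiliary parameters $t_k$. The
domain of Fig.~\ref{fig} has columns indexed by $I$ from left to right, and
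consists of two parts.
\begin{itemize}
\item A triangle, with cells in row $i$ and column $j$ for $1\le i\le j\le N$.
The cell is $\LL(y_i\ominus y_j)$ if $i<j$, and $\DD$ if $i=j$.
\item Below it, a rectangle with rows $k=1,\ldots,N$ and columns $j\in I$. The
cell is $\LL(t_k\ominus y_j)$ if $j\le0$, and $\Ls(y_j\ominus t_k)$ if $j>0$.
\end{itemize}
Rows are numbered from the top. The fused edge leaving the cell $\DD$ of
column $j$ is the top edge of column $j$ of the rectangle.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.8]
\draw (0,0) grid (6,3);
\foreach \xx in {0,1,2}{\foreach \yy in {0,1,2}{
 \node at (\xx+.5,\yy+.5) {$\LL$};\node at (\xx+3.5,\yy+.5) {$\Ls$};}}
\foreach \xx/\yy in {3/6,4/5,5/4}{
 \draw (\xx,\yy) rectangle (\xx+1,\yy+1);\node at (\xx+.5,\yy+.5) {$\DD$};
 \draw[double] (\xx+.5,\yy)--(\xx+.5,3);}
\foreach \xx/\yy in {4/6,5/6,5/5}{
 \draw (\xx,\yy) rectangle (\xx+1,\yy+1);\node at (\xx+.5,\yy+.5) {$\LL$};}
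\foreach \jj in {-2,-1,0}{\node at (\jj+2.5,3.35) {$s_{\jj}$};}
\foreach \jj in {1,2,3}{\node at (\jj+2.5,7.35) {$s_{\jj}$};
 \node at (6.45,7.5-\jj) {$r_{\jj}$};
 \node at (6.3,3.5-\jj) {$\circ$};\node at (-.3,3.5-\jj) {$\circ$};
 \node at (\jj+2.5,-.4) {$[g_{\jj}]$};}
\foreach \jj in {-2,-1,0}{\node at (\jj+2.5,-.4) {$g_{\jj}$};}
\end{tikzpicture}
\caption{The domain of a half-puzzle, for $N=3$.}\label{fig}
\end{figure}

A {\em half-puzzle}\/ is a tiling of this domain in which the left and right
sides of the rectangle are empty and each bottom edge carries exactly one line.
Its weight is the product of the weights of its tiles. Let $Z(s,r,g)$ be the
total weight of the half-puzzles with the word $s$ on the top edges of the
columns, the colours $r=(r_1,\ldots,r_N)$ on the right side of the triangle,
and the colours $g$ at the bottom.

A puzzle is a half-puzzle glued to the mirror image of another one. On weights,
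the mirror image is the involution
\[
\overline{y_i}=\ominus y_{1-i},\qquad\overline{t_k}=\ominus t_{1-k},
\qquad\text{so that}\qquad
\overline{y_i\ominus y_j}=y_{1-j}\ominus y_{1-i}.
\]
For a word $s$ in integers and $\circ$, put $\bar s_j=1-s_{1-j}$ if $s_{1-j}$
is an integer, and $\bar s_j=-\infty$ if $s_{1-j}=\circ$.

To a Young diagram $\lambda$ corresponds the permutation $w_\lambda$ with no
descent other than $0$ and with $w_\lambda(i)=i+\lambda_{1-i}$ for $i\le0$. It
lies in $S_I$ exactly when $\lambda$ fits in an $N\times N$ square. In that
case let $m_\lambda$ be the word whose $j$th letter is $-\infty$ if
$w_\lambda^{-1}(1-j)>0$, and $\circ$ otherwise. For words of integers $f,g$
indexed by $I$, define
\begin{equation}\label{defP}
P_\lambda(f,g)=\sum_s Z\big(s,(f_1,\ldots,f_N),g\big)\;
\overline{Z\big(m_\lambda,(\bar f_1,\ldots,\bar f_N),\bar s\big)}.
\end{equation}
Here $s$ runs over words in integers and $\circ$; only finitely many
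contribute, since colours are conserved. A {\em puzzle with boundary
$(\lambda,f,g)$}\/ is a pair of half-puzzles contributing to this sum.

\section{Grothendieck polynomials and transfer matrices}\label{functions}
\subsection{Back stable Grothendieck polynomials}
We work with formal power series over $\mathbb{Q}[\beta]$ in the $x_i$, the
$y_i$ and the power sums $p_k(X)$. Take $M\ge1$ and the subalgebra of $\HH$
generated by the $\uu_i$ with $|i|<M$. Put
\[
h_i(z)=1+z\uu_i,\qquad A_{p,q}(z)=h_q(z)h_{q-1}(z)\cdots h_p(z),\qquad
A(z)=A_{1-M,M-1}(z),
\]
and note that $h_i(z)^{-1}=h_i(\ominus z)$. The $A(z)$ commute with each other
\cite{FK}. Hence $A(X)=\prod_{z\in X}A(z)$ is symmetric in $X$, makes sense for
a difference of alphabets, and satisfies $A(X+X')=A(X)A(X')$. Let
$B(x)=B_-(x)B_+(x)$, where the two factors
\begin{align*}
B_+(x)&=A_{1,M-1}(x_1)\,A_{2,M-1}(x_2)\cdots A_{M-1,M-1}(x_{M-1}),\\
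B_-(x)&=A_{1-M,-1}(x_0)^{-1}A_{1-M,-2}(x_{-1})^{-1}\cdots
A_{1-M,1-M}(x_{2-M})^{-1}
\end{align*}
commute. Define $G_w=G_w(X;x,y)$ by
\begin{equation}\label{defG}
\sum_wG_w\,\uu_w=B(y)^{-1}A(X)B(x).
\end{equation}
Killing the two extreme generators shows that $G_w$ does not depend on $M$,
once $w\in S_{[1-M,M]}$. Set $F_w=G_w(X;y,y)$.

Put $\bar w(i)=1-w(1-i)$. Extend the mirror involution by
$\overline{x_i}=\ominus x_{1-i}$ and
$\overline{p_k(X)}=-\sum_{z\in X}(\ominus z)^k$. The following facts are
standard, cf.\ \cite{LLS2}.

\begin{lemma}\label{basic}
{\rm(i)} Let $w\in S_{[1-M,M]}$, and let $X$ be the difference of the alphabets
$\{x_{1-M},\ldots,x_0\}$ and $\{y_{1-M},\ldots,y_0\}$. Then $G_w$ is the double
Grothendieck polynomial of $w$ in the variables $x_i,y_i$, $i\in[1-M,M]$.

{\rm(ii)} $\overline{G_w}=G_{\bar w}$.

{\rm(iii)} $G_\lambda:=G_{w_\lambda}$ does not depend on $x$, so that
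$G_\lambda=F_{w_\lambda}$.
\end{lemma}
\begin{proof}
(i) By \cite{FK}, the double Grothendieck polynomials are the coefficients of
$C(y)^{-1}C(x)$, where $C(x)=\prod_iA_{i,M-1}(x_i)$ with $i$ increasing from
$1-M$ to $M-1$. For $i\le0$ we have
$A_{i,M-1}(x_i)=A(x_i)A_{1-M,i-1}(x_i)^{-1}$, and the last factor commutes with
$A_{j,M-1}(x_j)$ for $j>i$. Substituting this successively for
$i=1-M,\ldots,0$ gives $C(x)=A(x_{1-M})\cdots A(x_0)B(x)$.

(ii) The automorphism $\uu_i\mapsto\uu_{-i}$ sends $A(z)$ to
$A(\ominus z)^{-1}$. Combined with the mirror involution, it therefore fixes
$A(X)$ and exchanges $B_+$ and $B_-$.

(iii) Any term of $B(x)$ other than $1$ creates a descent different from $0$.
\end{proof}
By (i), $G_w$ is the back stable limit of the double Grothendieck polynomials;
at $\beta=-1$, $G_w$ and $F_w$ are the back stable double Grothendieck
polynomial and the double $K$-Stanley function of \cite{LLS2}. Finitely many
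$p_k(X)$, $x_i$, $y_i$ remain algebraically independent under the
specialization (i) when $M$ is large. So an identity holds as soon as it holds
under these specializations for all large $M$.

\subsection{The coproduct}
The term of lowest degree of $G_\lambda$ is a double Schur function. The
$G_\lambda$ thus form a topological basis of the symmetric functions, and we
can write $F_\tau=\sum_\lambda k^\tau_\lambda G_\lambda$. Inserting
$B(y)B(y)^{-1}$ between $A(X)$ and $A(X')$ in \eqref{defG} gives
\[
\sum_wG_w(X+X')\uu_w=\Big(\sum_\tau F_\tau(X)\uu_\tau\Big)
\Big(\sum_vG_v(X')\uu_v\Big).
\]
The coefficients in \eqref{defd} are therefore
\begin{equation}\label{dk}
d^w_{\lambda,v}=\sum_\tau k^\tau_\lambda\bra w\uu_\tau\ket v .
\end{equation}
Only permutations $\tau$ and $v$ below $w$ in the Bruhat order contribute.

\subsection{Transfer matrices}\label{transfer}
Fix an interval $I$ of columns. For $a$ a colour or $\circ$, let $\T_a(x)$ be
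the row of cells $\LL(x\ominus y_j)$, $j\in I$, with empty left edge and with
right edge $a$. It acts on words from top to bottom. We record two
observations.
\begin{itemize}
\item[(C)] If a word $g$ has no empty letter, then $\bra g\T_\circ(x)=\bra g$.
Indeed, the only tile with an empty right edge and a line at the bottom is the
vertical line, of weight $1$.
\item[(D)] In a stack of rows, list the lines along a path from the top left to
the bottom right corner. Moving the path across a tile multiplies this list by
a scalar or by some $\uu_i$. So if we fix which boundary edges are empty, the
bottom colours are obtained from the top colours followed by the right colours
by applying an element of $\HH$ which does not depend on the colours.
\end{itemize}

The next lemma is the bumpless pipe dream formula \cite{Wei}. A short proof, as
in \cite{BS}, is recalled in section \ref{Rmat}.
\begin{lemma}\label{bpd}
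For $I=[1-M,M]$, the double Grothendieck polynomial of $w\in S_I$ is
$\bra w\T_M(x_M)\cdots\T_{1-M}(x_{1-M})\ket{\circ\cdots\circ}$.
\end{lemma}

If $\sigma$ has no positive descent, let $\sigma^\circ$ be the word
$\ket\sigma$ with its positive letters replaced by $\circ$. This word
determines $\sigma$. The following is a $K$-theoretic form of the horizontal
cut of \cite{LLS1,CY}; see \cite{LLS2,FGX} for related statements.

\begin{prop}\label{branch}
Let $w\in S_{[1-K,K]}$, $N\ge2K$ and $I=[1-N,N]$. Then
\[
G_w=\sum_\sigma\bra w\T_N(x_N)\cdots\T_1(x_1)\ket{\sigma^\circ}\,G_\sigma,
\]
where $\sigma\in S_I$ has no positive descent. Only $\sigma\in S_{[1-2K,K]}$
contribute.
\end{prop}
\begin{proof}
Call $\rho_N(\sigma,w)$ the matrix element, and consider a tiling contributing
to it.

Suppose that below row $i$ the colour $i$ stands to the left of all empty
edges. It is the largest colour in that row, so its line runs left, crosses
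with weight $1$ any line it meets, and turns down in a cell with empty top
edge. The cells further left carry vertical lines, as in (C). So the row has
weight $1$, and the word above it is obtained by replacing $i$ with $\circ$.
Applying this from the bottom up, we find that
\begin{equation}\label{delta}
\rho_N(\sigma,\tau)=\delta_{\sigma,\tau}\qquad
\text{if $\tau\in S_I$ has no positive descent.}
\end{equation}
For our $w$ it applies to the rows $i>K$. Above these rows the columns $j>K$
are empty at the bottom, so they only contain horizontal lines, of weight $1$.
In particular $\sigma$ fixes every $j>K$.

Now call a colour {\em small}\/ if it is $\le-K$. Small colours are in no
inversion of $\ket w$. By (A) and (D), their lines never share a cell with
another line, and they always precede the other colours, in increasing order.
In a given row, consider the first small line entering to the right of the
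leftmost empty top edge. If it goes straight down, that column remains empty.
If it turns left, it leaves an empty edge below itself, which the following
lines cannot pass in this row. Hence the number of small lines lying to the
right of some empty edge drops by at most one per row. It vanishes below row
$K$, so it is at most $K$ at the top. Thus $\sigma$ fixes every $j\le-2K$, and
these columns carry vertical lines of weight $1$. We conclude that
$\rho_N(\sigma,w)$ vanishes unless $\sigma\in S_{[1-2K,K]}$, and does not
depend on $N\ge2K$.

Finally, cut the square of lemma \ref{bpd}, with $M=N$, between rows $0$ and
$1$. The word on the cut is some $\sigma^\circ$. By \eqref{delta} and lemma
\ref{bpd} for $\sigma$, the upper part contributes the double Grothendieck
polynomial of $\sigma$. So the formula holds under the specialization of lemma
\ref{basic}(i) for every $M\ge2K$, and therefore in general.
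\end{proof}

To compute $F_w$ we must set $x=y$. The cell in row $i$ and column $j$ then has
parameter $y_i\ominus y_j$, which is not a root when $0<j<i$. The next theorem
removes these cells.

\begin{theorem}\label{fusionthm}
Let $I=[1-N,N]$, let $s$ be any word, and let $r$ and $g$ be words with no
empty letter. For all values of $t_1,\ldots,t_N$,
\[
\bra g\T_{r_N}(y_N)\cdots\T_{r_1}(y_1)\ket s=Z(s,r,g).
\]
\end{theorem}
The proof occupies the next section.

\section{Yang--Baxter equation and proof of the fusion theorem}\label{ybe}
\subsection{The $R$-matrix}\label{Rmat}
Let $V$ be the span of the colours and $\circ$. A crossing of two rows is
described by an operator $\RR(p)$ on $V\otimes V$, which takes the (upper,
lower) edges on its right to the (upper, lower) edges on its left:
\begin{align*}
(\circ,\circ)&\mapsto(\circ,\circ),&(a,\circ)&\mapsto(a,\circ),\\
(a,b)&\mapsto(1+p\uu)(a,b),&(\circ,a)&\mapsto(1+\beta p)(\circ,a)+p\,(a,\circ).
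\end{align*}
Below, a subscript $i$ means that an operator acts on the factors $i,i+1$ of
$V^{\otimes3}$.

\begin{prop}\label{rll}
If $z=z'\oplus p$, then
\[
\RR_1(p)\,\LL_2(z')\,\LL_1(z)=\LL_2(z)\,\LL_1(z')\,\RR_2(p).
\]
\end{prop}
\begin{proof}
Put $U=1+\beta z$, $U'=1+\beta z'$ and $W=1+\beta p$, so that $U=U'W$ and
$z=z'+pU'=Wz'+p$. The number of lines is conserved. With no line, both sides
are $zz'$. With three lines, the identity is
$h_1(p)\uu_2\uu_1=\uu_2\uu_1h_2(p)$, which is the braid relation.

With one line, let $e_k$ be the state where it is in position $k$. With two
lines, let $f_k$ be the state where position $k$ is empty; coefficients then
act on the word of two colours, and $h=1+p\uu$ satisfies $h\uu=W\uu$. The
images of these states are:
\[
\begin{array}{c|cccc}
&\LL_1(z)&\LL_2(z)&\RR_1(p)&\RR_2(p)\\\hline
e_1&Ue_1+e_2&ze_1&e_1&e_1\\
e_2&e_1+e_2&Ue_2+e_3&pe_1+We_2&e_2\\
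e_3&ze_3&e_2+e_3&e_3&pe_2+We_3\\\hline
f_1&f_1+f_2&\uu f_1&Wf_1+pf_2&hf_1\\
f_2&f_1+Uf_2&f_2+f_3&f_2&Wf_2+pf_3\\
f_3&\uu f_3&f_2+Uf_3&hf_3&f_3
\end{array}
\]
Composing, we find that both sides of the identity act by
\begin{align*}
e_1&\mapsto U'ze_1+Ue_2+e_3,&f_1&\mapsto W\uu f_1+hf_2+hf_3,\\
e_2&\mapsto ze_1+Ue_2+e_3,&f_2&\mapsto W\uu f_1+(U+p\uu)f_2+Uhf_3,\\
e_3&\mapsto z(pe_1+We_2+e_3),&f_3&\mapsto\uu f_2+U\uu f_3.\qedhere
\end{align*}
\end{proof}
Thus a crossing of two adjacent rows can be moved through a column of cells
$\LL$. Its parameter is $x\ominus x'$, where $x$ and $x'$ are the parameters of
the upper and lower row on its right. A crossing whose left edges are both
empty has empty right edges and weight $1$, so crossings can be attached for
free to the left side of a stack of rows.

\begin{proof}[Proof of lemma \ref{bpd}]
Call $Z_w$ the matrix element, and let $s_i$ denote the simple transposition,
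acting on functions by exchanging $x_i$ and $x_{i+1}$. Attach a crossing of the
rows $i,i+1$ on the left and move it to the right. By (D), this gives
$\sum Z_w\uu_w=\big(\sum(s_iZ_w)\uu_w\big)h_i(x_i\ominus x_{i+1})$. For
$ws_i<w$, comparing the coefficients of $\uu_w$ and $\uu_{ws_i}$ yields
\[
Z_{ws_i}=\frac{(1+\beta x_{i+1})Z_w-(1+\beta x_i)s_iZ_w}{x_i-x_{i+1}},
\]
the recursion that defines the Grothendieck polynomials. For the longest
permutation the line of colour $i$ ends in column $1-i$. Since lines never move
right, we see row by row that it must turn exactly once. This unique tiling has
the required weight $\prod_{i+j\le0}(x_i\ominus y_j)$.
\end{proof}

\subsection{Fusion}
When a row and a column have the same parameter, their cell $\LL(0)$ is
degenerate. Its image $E\subset V\otimes V$ has the basis
\[
[a]=(a,\circ)+(\circ,a),\qquad[b,a]=(b,a)\quad(b>a),
\]
and in this basis $\LL(0)$ is the map $\DD$. A vector of $E$ is determined by
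its components whose last letter is not $\circ$.

\begin{lemma}\label{fuse}
The operator $\RR_1(p)\LL_2(\ominus p)$ maps $E\otimes V$ to $V\otimes E$, and
this map is $\Ls(p)$.
\end{lemma}
\begin{proof}
Proposition \ref{rll} with $z=0$ reads
\[
\RR_1(p)\LL_2(\ominus p)\LL_1(0)=\LL_2(0)\LL_1(\ominus p)\RR_2(p),
\]
which proves the first claim. It is therefore enough to compute the components
whose last letter is not $\circ$. As $\RR_1$ does not touch that letter, we
need only the tiles of $\LL_2(\ominus p)$ with a line at the bottom, and {\em
none of these depends on the parameter}. Write $\uu(a,c)=\kappa\,(b',a')$ with
$\kappa\in\{0,1,\beta\}$. The components are
\begin{align*}
([a],\circ)&\mapsto(\circ,\circ,a),\\
([b,a],\circ)&\mapsto(b,\circ,a),\\
([a],c)&\mapsto(a,\circ,c)+\kappa(1+\beta p)(\circ,b',a')+\kappa p\,(b',\circ,a'),\\
([b,a],c)&\mapsto(1+p\uu_1)\uu_2\,(b,a,c).
\end{align*}
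Separating cases according to the position of $c$ relative to $a$ and $b$ gives
the table of section \ref{tiles}.
\end{proof}
So the parameter $\ominus p$ has disappeared from the weights, and only $p$
remains. This is the reason for positivity.

\subsection{The auxiliary rows}
We can now prove theorem \ref{fusionthm}. Start from the left-hand side, and
call its rows $1,\ldots,N$ the {\em original}\/ rows. Add below them $N$ {\em
auxiliary}\/ rows $\T_\circ(t_1),\ldots,\T_\circ(t_N)$, from top to bottom. By
(C) this changes nothing.

Next attach crossings on the left side. Going leftwards, they first take the
original row $N$ down through all the auxiliary rows, then row $N-1$, and so on
up to row $1$. Let $C_j$ be the sequence of crossings involving row $j$; their
parameters are $y_j\ominus t_1,\ldots,y_j\ominus t_N$. For $j=N,N-1,\ldots,1$ in
turn, use proposition \ref{rll} to move $C_j$ to the right until it stands
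immediately to the left of column $j$. After this, the order of the rows from
top to bottom is
\[
\begin{array}{ll}
1,\ldots,j,\ \text{auxiliary rows},\ j+1,\ldots,N&\text{in a column $j>0$},\\
\text{auxiliary rows},\ 1,\ldots,N&\text{in a column $j\le0$}.
\end{array}
\]

Follow a column $j>0$ downwards. It meets the original rows $i<j$ in cells
$\LL(y_i\ominus y_j)$, and row $j$ in the cell $\LL(0)=\DD$. This is the
triangle of Fig.~\ref{fig}. From there on, row $j$ and column $j$ descend
together through the auxiliary rows. The $k$th of these meets column $j$ in
$\LL(t_k\ominus y_j)$ and then row $j$ in $\RR(y_j\ominus t_k)$. By lemma
\ref{fuse}, the two together form the cell $\Ls(y_j\ominus t_k)$. In the
columns $j\le0$ the auxiliary rows have cells $\LL(t_k\ominus y_j)$. So the
auxiliary rows form the rectangle of Fig.~\ref{fig}.

It remains to show that the part of the picture below the auxiliary rows is
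frozen. We prove by descending induction on $j\ge0$ that immediately to the
right of column $j$,
\begin{itemize}
\item[($*$)] the auxiliary rows $k>N-j$ and the original rows $j+1,\ldots,N$
are empty.
\end{itemize}
For $j=N$ this is the boundary condition. Assume it for some $j\ge1$. A cell
$\Ls$ with empty right edge has a single line on its bottom edge, and has an
empty left edge if its top edge has a single line. So the fused edge of column
$j$ is in a state $[a]$ below the auxiliary row $N-j+1$, and the auxiliary rows
further down remain empty to its left. Below the rectangle,
$[a]=(a,\circ)+(\circ,a)$ separates again into row $j$ and column $j$, and the
column goes on through the rows $j+1,\ldots,N$. Their right edges are empty,
and $g_j\ne\circ$. As in (C), all these cells are then vertical lines of weight
$1$. Hence only the term $(\circ,a)$ contributes, $a=g_j$, and the original
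rows $j,\ldots,N$ are empty to the left of column $j$. This is ($*$) for $j-1$.

For $j=0$, ($*$) says that the original rows enter the columns $j\le0$ empty,
so by (C) they act there as the identity. What is left is exactly
$Z(s,r,g)$.\qed

\section{Structure constants from the coproduct}\label{coproduct}
\subsection{The coproduct formula}
\begin{theorem}\label{mainthm}
Let $w\in S_{[1-K,K]}$, $N\ge4K$ and $I=[1-N,N]$. If $v\in S_I$ and $\lambda$
fits in an $N\times N$ square, then for all values of the auxiliary parameters
\[
d^w_{\lambda,v}=P_\lambda(v,w),
\]
the total weight of the puzzles with boundary $(\lambda,v,w)$. For all other
$v$ and $\lambda$, $d^w_{\lambda,v}=0$.
\end{theorem}
\begin{proof}
Let $\tau\in S_{[1-K,K]}$ and $r=(1,\ldots,N)$. Setting $x=y$ in proposition
\ref{branch} and applying theorem \ref{fusionthm}, we get
\[
F_\tau=\sum_\sigma Z(\sigma^\circ,r,\tau)\,F_\sigma,
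\]
where $\sigma\in S_{[1-2K,K]}$ has no positive descent. Then $\bar\sigma$ lies
in $S_{[1-2K,2K]}$ and has no negative descent. Since $N\ge4K$, the same
argument applies to it:
\[
F_{\bar\sigma}=\sum_\pi Z(\pi^\circ,r,\bar\sigma)\,F_\pi,
\]
where $\pi\in S_I$ has no positive descent. The colours $\le0$ are in
increasing order in $\ket{\bar\sigma}$. By (A) and (D) the same is true in
$\pi^\circ$, so $\pi$ has no negative descent either. Thus
$\pi=\overline{w_\lambda}$ for some $\lambda$ inside the $N\times N$ square. By
(B) we may replace all colours $\le0$ by $-\infty$ in
$Z(\pi^\circ,r,\bar\sigma)$. This turns $\pi^\circ$ into $m_\lambda$ and
$\ket{\bar\sigma}$ into $\overline{\sigma^\circ}$. Applying the mirror
involution and lemma \ref{basic}(ii),(iii), we find
\[
F_\sigma=\sum_\lambda
\overline{Z\big(m_\lambda,r,\overline{\sigma^\circ}\big)}\,G_\lambda .
\]
For $f=\ket1$, the words $s$ contributing to \eqref{defP} are of the form
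$\sigma^\circ$. Hence
\begin{equation}\label{kP}
k^\tau_\lambda=P_\lambda(1,\tau),
\end{equation}
and $k^\tau_\lambda=0$ if $\lambda$ does not fit in the square.

We claim next that there is an element $J_\lambda\in\HH$ such that
\begin{equation}\label{J}
P_\lambda(f,g)=\bra gJ_\lambda\ket f\qquad\text{for all words $f,g$.}
\end{equation}
By theorem \ref{fusionthm} and (D), the mirrored half applies an element of
$\HH$ to the word formed by $N$ letters $-\infty$ followed by
$\bar f_1,\ldots,\bar f_N$. Each basis element of $\HH$ factors as
$\uu_{\pi}\uu_{\pi_1}\uu_{\pi_2}$, where $\pi_1$ and $\pi_2$ permute the first
and the last $N$ positions, and $\pi$ is a shuffle. On our word $\uu_{\pi_1}$
vanishes unless $\pi_1=1$, and $\uu_\pi$ shuffles the two blocks with
coefficient $1$. So once the positions of the empty letters of $s$ are fixed,
the colours of $s$ are obtained from $(f_{1-N},\ldots,f_0)$ by an element of
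$\HH$ independent of $f$; here we use that $\uu$ commutes with the mirror
image $(a,b)\mapsto(1-b,1-a)$. By (D) again, the other half applies an element
of $\HH$ to these colours followed by $f_1,\ldots,f_N$. Summing over the
positions of the empty letters proves \eqref{J}.

By \eqref{kP}, the coefficient of $\uu_\tau$ in $J_\lambda$ is
$k^\tau_\lambda$ for every $\tau\in S_{[1-K,K]}$. Only such $\tau$ contribute
to $\bra wJ_\lambda\ket v$, which is therefore the right-hand side of
\eqref{dk}. The vanishing for $v\notin S_I$ also follows from \eqref{dk}.
\end{proof}

\subsection{Positivity}
\begin{theorem}\label{posthm}
In theorem \ref{mainthm}, take $t_k=y_{N+k}$ and $t_{1-k}=y_{1-N-k}$ for
$1\le k\le N$. Then the cells $\LL$ and $\Ls$ of a puzzle have pairwise
distinct roots as parameters. Consequently, for all $w$, $v$ and $\lambda$,
\[
d^w_{\lambda,v}=\sum_S n_S(\beta)\prod_{(i,j)\in S}(y_i\ominus y_j),
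\qquad n_S(\beta)\in\Z_{\ge0}[\beta],
\]
where the sum is finite and each $S$ is a set of pairs $i\prec j$.
\end{theorem}
\begin{proof}
In the first half of the puzzle the parameters are the $y_i\ominus y_j$ with
\[
0<i<j\le N,\qquad 0<i\le N<j\le2N,\qquad\text{or}\qquad -N<j\le0,\ N<i\le2N,
\]
each occurring once. Those of the mirrored half are their images under
$(i,j)\mapsto(1-j,1-i)$, namely
\[
-N<i<j\le0,\qquad -2N<i\le-N<j\le0,\qquad\text{or}\qquad
-2N<j\le-N,\ 0<i\le N.
\]
These six families are disjoint and satisfy $i\prec j$. Each weight
\eqref{weights} has degree at most one in $z$, with coefficients in
$\Z_{\ge0}[\beta]$.
\end{proof}

Give $\beta$ the degree $-1$. Then $d^w_{\lambda,v}$ is homogeneous of degree
$\ell(w)-\ell(v)-|\lambda|$. At $\beta=-1$, theorem \ref{posthm} thus says that
$(-1)^{\ell(w)-\ell(v)-|\lambda|}d^w_{\lambda,v}$ is a sum of squarefree
monomials in the $-(y_i\ominus y_j)$, $i\prec j$. Without the word
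``squarefree'', this is \cite[Theorem~B]{And2}.

{\em Remark 1}: the weight of an individual puzzle involves variables $y_j$,
$j\notin I$, on which the sum does not depend. Once such variables are allowed,
a repeated root with $j\le0<i$ can always be split as
$(y_i\ominus y_m)\oplus(y_m\ominus y_j)$ with $m$ large. So for $\beta=0$ and
$v=1$ the last assertion of theorem \ref{posthm} is equivalent to Anderson's
refinement. Its real content is multiplicity one for the other roots, which
cannot be obtained in this way, together with its validity for all $\beta$.

{\em Remark 2}: one can avoid the extra variables by taking $t_k=y_{N+1-k}$ and
$t_{1-k}=y_{k-N}$ instead. By ($*$), the cells $\Ls$ with $k>N-j$ have weight
$1$, and all other parameters are again roots. The rule remains manifestly
positive, and each root now occurs at most twice. We do not know a
$K$-theoretic rule which reaches Anderson's bounds without extra variables, as
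the formula of \cite{CY} does in cohomology.

\subsection{Back to the Grassmannian}
For a Young diagram $\nu$, let $b_\nu$ be the binary word whose $j$th letter is
$0$ if $w_\nu^{-1}(j)\le0$, and $1$ otherwise.
\begin{corol}
Let $\nu$ fit in a $K\times K$ square, and let $N\ge4K$. Then
\[
G_\nu(X+X')=\sum_{\lambda,\mu}P_\lambda(b_\mu,b_\nu)\,G_\lambda(X)\,G_\mu(X'),
\]
where $\lambda$ and $\mu$ run over the diagrams inside the $N\times N$ square.
\end{corol}
\begin{proof}
If $\tau*v=w_\nu$, then every descent of $v$ is a descent of $w_\nu$, so
$v=w_\mu$ for some $\mu$. Apply (B) to the colours $\le0$ and to the colours
$>0$. The word $\ket{w_\nu}$ is the only one sent to $b_\nu$, so
$\bra{w_\nu}J_\lambda\ket{w_\mu}=\bra{b_\nu}J_\lambda\ket{b_\mu}$. Now use
\eqref{J} and theorem \ref{mainthm}.
\end{proof}
These puzzles use only the colours $0$, $1$ and $-\infty$. For $\beta=0$ the
corollary is a puzzle rule for the coproduct of double Schur functions, which
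answers the question left open in \cite[section~6]{ZJ}. For $y=t=0$ and
$\beta=-1$ it computes the coproduct coefficients of Buch \cite{Buch}, and for
$y=t=0$ and $\beta=0$ the Littlewood--Richardson coefficients.

We end with an example. Let $\ket w=(-1,2,0,1)$ on the columns $-1,\ldots,2$,
so that $w=s_0s_1$. The other rows and columns play no role, and we may take
$N=2$ and $r=(1,2)$. Two top words contribute to proposition \ref{branch}:
$s=(-1,\circ,0,\circ)$ and $s'=(\circ,-1,0,\circ)$. They belong to the diagrams
$(1)$ and $(1,1)$. In both cases the triangle has weight $1$ and produces the
fused states $[0]$ and $[2,1]$. The latter releases the colour $2$ into the
first auxiliary row. This line either crosses column $1$, with weight
$y_1\ominus t_1$, or drops along it to the second auxiliary row, with weight
$1+\beta(y_1\ominus t_1)$. Completing the tilings gives
\begin{align*}
Z(s,r,w)&=(y_1\ominus t_1)+\big(1+\beta(y_1\ominus t_1)\big)(t_1\ominus y_0),\\
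Z(s',r,w)&=\big(1+\beta(y_1\ominus t_1)\big)\big(1+\beta(t_1\ominus y_0)\big).
\end{align*}
As expected $t_1$ drops out, and
\[
F_{s_0s_1}=(y_1\ominus y_0)\,G_{(1)}+\big(1+\beta(y_1\ominus y_0)\big)G_{(1,1)}.
\]

\end{document}
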